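\documentclass[a4paper,10pt]{amsart}
\usepackage[centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[noabbrev,capitalise]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\sph}[1]{\mathbb S^{#1}}
\newcommand{\SxS}{\sph3\times\sph3}
\newcommand{\Fl}{F_{1,2}}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\RR}{\mathcal R}
\newcommand{\V}{\mathcal V}
\newcommand{\nc}{\nabla^{c}}
\newcommand{\dd}{\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\diag}{diag}

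\title[Hopf hypersurfaces of nearly K\"ahler $\SxS$ and $\Fl$]{Hopf hypersurfaces of the nearly K\"ahler $\SxS$ and flag manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Hopf hypersurfaces of the homogeneous nearly K\"ahler $\SxS$ and of the nearly K\"ahler flag manifold are classified, with no assumption on their principal curvatures. In $\SxS$, they are the preimages of surfaces in $\sph3$ under one of three natural submersions. In the flag manifold, they form a new family built from the Legendre surfaces of $\sph5$, and none of them is complete.
\end{abstract}

\maketitle

\section{Introduction}

A hypersurface of an almost Hermitian manifold, with unit normal $N$, is called a \emph{Hopf hypersurface} if $JN$ is everywhere a principal direction. Such hypersurfaces have long been central in the submanifold theory of complex space forms. In 1982, Cecil and Ryan \cite{CR} showed that in $\C P^n$ they are, under a rank condition, tubes around complex submanifolds. Ivey \cite{Iv} later described those of $\C H^n$ with small Hopf principal curvature by pairs of Legendrian submanifolds of a sphere.

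The same question arises in \emph{nearly K\"ahler} manifolds, where $\nabla J$ is skew-symmetric instead of zero. By a theorem of Butruille \cite{Bu}, the simply connected homogeneous strict examples of dimension six are $\sph6$, $\C P^3$, $\SxS$ and the flag manifold $\Fl$. In 1995, Berndt, Bolton and Woodward \cite{BBW} proved that the Hopf hypersurfaces of $\sph6$ are open parts of geodesic spheres or of tubes around almost complex curves. Those of $\C P^3$ were classified by Liefsoens \cite{Li}.

For the other two spaces there are partial results. In $\SxS$, Hu, Yao and Zhang \cite{HYZ} treated hypersurfaces whose shape operator commutes with the almost contact structure, a condition that implies the Hopf property. Hu and Yao \cite{HY} excluded Hopf hypersurfaces with two distinct principal curvatures, and classified those with three when the almost product structure preserves the holomorphic distribution. This study was continued under further hypotheses in \cite{YH}. In $\Fl$, Deschamps and Loubeau \cite{DL} showed that the commutation condition is never satisfied. As far as we know, the general classification has remained open in both spaces, and no Hopf hypersurface of $\Fl$ has been described.

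In this paper, we solve both problems, which completes the classification for the four homogeneous spaces. The strategy is the one that Liefsoens, Ma and Vrancken \cite{LMV} used for totally real surfaces of $\C P^3$. One adapts a frame to $\nabla J$ and to the additional invariant structure of the ambient space, and divides the submanifolds into types by their position relative to that structure. The derivative of the structure is then played off against the fundamental equations, and the surviving solutions are lifted to a sphere, where they become Legendre. The main new step is the exclusion of the generic type. For this, we show that the Codazzi equation gives a linear differential equation for the shape operator along the integral curves of $JN$, and we study its constrained solutions at complex infinity.

We describe the two spaces in \cref{sec:spaces}, and introduce the frame and three types in \cref{sec:frame}. After a short discussion of Legendre surfaces in \cref{sec:legendre}, we give two families of examples in \cref{sec:examples}. The first consists of the preimages of arbitrary surfaces of $\sph3$ in $\SxS$. For the second, each flag in $\C^3$ is viewed as a Clifford torus in $\sph5$, and we take all flags whose torus meets a given Legendre surface. Two of the types are excluded in \cref{sec:type0,sec:type1}. \cref{thm:S3,thm:flag} then state that there are no other Hopf hypersurfaces. Finally, we determine the principal curvatures and the minimal examples in \cref{cor:curv}, and the complete examples in \cref{cor:complete}.

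\section{Description of the nearly K\"ahler $\SxS$ and $\Fl$}\label{sec:spaces}

On $\C^3$, we write $X\cdot Y$ and $X\times Y$ for the complex bilinear dot and cross products. Both spaces are quotients $K/K_0$, and the Maurer--Cartan form of $K$ splits into a $\C^3$-valued form $\omega$ and a connection form $\Theta$ with values in $\mathfrak{su}(3)$. Through $\omega$, each element of $K$ identifies a tangent space with $\C^3$, so that $\ip XY=\Re(X\cdot\bar Y)$ and $JX=iX$. All invariant tensors and distributions are parallel for the canonical connection $\nc=\dd+\Theta$. In both cases its torsion is
\begin{equation}\label{eq:T}
T(X,Y)=\bar X\times\bar Y,\qquad \ip{T(X,Y)}Z=\Re\det(X,Y,Z).
\end{equation}
The Levi-Civita connection is $\nabla=\nc-\frac12T$, and $G=\nabla J=JT$. The structure is thus nearly K\"ahler of constant type $1$, which fixes the scale of the metric.

Let $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, let $R^c$ be the curvature of $\nc$, and put
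\[
W(X,Y)Z=R(X,Y)Z-\ip YZX+\ip XZY,\qquad H(Z)=\ip{W(Z,JZ)JZ}Z.
\]
In dimension six and constant type $1$, the tensor $\nabla G$ has the same expression in the metric and $J$ as on the unit $\sph6$, see \cite{Gr} or \cite[Section 2]{LMV}. By the Ricci identity, $W(X,Y)$ therefore commutes with $J$. So $W$ is a $\nc$-parallel curvature tensor of K\"ahler type. Since $T(Z,JZ)=0$, we can compute $H$ from $H(Z)+|Z|^4=\ip{R^c(Z,JZ)JZ}Z$.

\subsection{The nearly K\"ahler $\SxS$}
Take $K=\Sp(1)^3$ and let $K_0$ be the diagonal. With $\epsilon=e^{2\pi i/3}$ and $\Im\mathbb H=\R^3$, define an $\R^3$-valued form $\vartheta$ and the form $\omega$ by
\[
p_j^{-1}\dd p_j=\vartheta-\Re(\epsilon^{-j}\omega),\qquad (p_1,p_2,p_3)\in K.
\]
The Maurer--Cartan equations give \eqref{eq:T} with $\Theta=2\vartheta\times{}$, together with
\begin{equation}\label{eq:curvS3}
R^c(X,Y)Z=-(X\times\bar Y+\bar X\times Y)\times Z,\qquad H(Z)=|Z|^4-2|Z\cdot Z|^2.
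\end{equation}
The isotropy acts as $\mathrm{SO}(3)$. Hence the dot product and complex conjugation are parallel, the latter being the almost product structure. With indices modulo $3$, the three maps
\[
\pi_j[p_1,p_2,p_3]=p_{j+1}p_{j+2}^{-1}
\]
are Riemannian submersions onto a three-sphere of radius $1/\sqrt3$. The vertical distribution of $\pi_j$ is $\V_j=\epsilon^j\R^3$, and the horizontal one is $J\V_j$. Both are parallel.

\subsection{The nearly K\"ahler $\Fl$}
Take $K=\SU(3)$ and let $K_0=T^2$ be the diagonal torus, with Lie algebra $\mathfrak t$. Write
\begin{equation}\label{eq:MC}
u^{-1}\dd u=\begin{pmatrix} i\rho_1&\omega_3&-\bar\omega_2\\ -\bar\omega_3&i\rho_2&\omega_1\\ \omega_2&-\bar\omega_1&i\rho_3\end{pmatrix},\qquad \sigma_j=\rho_{j+1}-\rho_{j+2}.
\end{equation}
Then \eqref{eq:T} holds with $\Theta=i\diag(\sigma_1,\sigma_2,\sigma_3)$. The curvature $R^c$ is diagonal, with entries $3\omega_j\wedge\bar\omega_j-\sum_k\omega_k\wedge\bar\omega_k$, so that
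\begin{equation}\label{eq:curvF}
H(Z)=6\sum_j|Z_j|^4-3|Z|^4.
\end{equation}
The isotropy acts by all diagonal matrices of $\SU(3)$, and the three coordinate lines are parallel.

\section{A frame for Hopf hypersurfaces}\label{sec:frame}

Let $M$ be a smooth immersed hypersurface of one of the two spaces, with local unit normal $N$ and shape operator $A=-\nabla N$. Put $\xi=JN$, $\eta=\ip\xi\cdot$ and $\D=\{N,\xi\}^\perp$. By \eqref{eq:T},
\begin{equation}\label{eq:hopf}
\ip{\nc_XN}{\xi}=-\ip{X}{A\xi}\qquad\text{for all }X\in TM.
\end{equation}
Suppose that $M$ is Hopf, with $A\xi=\alpha\xi$. On $\D$, define
\[
B=A|_\D,\qquad \psi=G(\cdot,N),\qquad \chi=J\psi,\qquad S=B+\tfrac12\chi.
\]
The operators $\psi$ and $\chi$ are orthogonal complex structures that anticommute with $J$. For $X,Y\in\D$, we have $T(\xi,X)=\psi X$, $T(X,Y)\in\C N$ and $\ip{T(X,Y)}N=\ip{\chi X}Y$, as well as
\begin{equation}\label{eq:first}
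\nc_XN=-SX,\qquad \nc_\xi N=-\alpha JN,\qquad \dd\eta(X,Y)=\ip{(2\psi-\{J,B\})X}Y.
\end{equation}
Here, braces denote the anticommutator. As $\{J,B\}$ commutes with $J$ and $\psi$ does not, $\dd\eta$ never vanishes on $\D$.

The ambient curvature enters through the first two derivatives of the quartic $H$ at $N$. Define a one-form $\beta$ along $M$ and a symmetric operator $\HH$ on $\D$ by
\[
\beta(Y)=\tfrac14\dd H_N(Y)=\ip{W(Y,\xi)\xi}N,\qquad \ip{\HH X}Y=\tfrac14\operatorname{Hess}H_N(X,Y).
\]
Let $\RR X$ be the $\D$-component of $W(X,\xi)\xi$, and split $\RR=\RR^++\RR^-$ into parts that commute and anticommute with $J$. Then $\ip{\HH X}Y=\ip{W(X,JY)\xi}N+2\ip{\RR X}Y$. By the Bianchi identity, the first term is $2\ip{\RR^+X}Y$. Hence
\begin{equation}\label{eq:HR}
\HH=4\RR^++2\RR^-.
\end{equation}

\begin{proposition}\label{prop:types}
At each point there is a unitary basis $e_1,e_2$ of $\D$, and there are real numbers $k_j,l_j$, such that for $X=x_1e_1+x_2e_2$
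\[
\HH X=(k_1x_1+l_1\bar x_1)e_1+(k_2x_2+l_2\bar x_2)e_2.
\]
Put $\delta=k_1-k_2$. Let $\gamma=|N\cdot N|$ in $\SxS$, and $r_j=|N_j|$ in $\Fl$. Exactly one of the following holds.
\begin{itemize}
\item[0)] The point is of Type 0: $0<\gamma<1$, or the $r_j$ are positive and not all equal. Then $\delta l_1l_2\neq0$ and $\beta|_\D\neq0$.
\item[1)] The point is of Type 1: $\gamma=0$, or $r_1r_2r_3=0$.
\item[2)] The point is of Type 2: $\gamma=1$, or $r_1=r_2=r_3$.
\end{itemize}
Moreover, $k_j=2l_j-3$ in $\Fl$.
\end{proposition}

\begin{proof}
In $\SxS$, choose $\theta$ with $e^{-2i\theta}N\cdot N\ge0$. Then $N=e^{i\theta}(\cos s\,n_1+i\sin s\,n_2)$ for an orthonormal basis $n_1,n_2,n_3$ of $\R^3$, and $\gamma=\cos2s$. By \eqref{eq:curvS3},
\[
\ip{\HH X}X=|X|^2-4|N\cdot X|^2-2\Re\big(\overline{N\cdot N}\;X\cdot X\big).
\]
For $e_1=e^{i\theta}(\sin s\,n_1-i\cos s\,n_2)$ and $e_2=e^{i\theta}n_3$, we find $(k_1,k_2)=(4\gamma^2-3,1)$, $(l_1,l_2)=(2\gamma^2,-2\gamma)$ and $\beta(e_1)=-2\gamma\sin2s$.

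In $\Fl$, the quartic $H$ does not depend on the phases of the coordinates, so we may compute with $N=r=(r_1,r_2,r_3)$. By \eqref{eq:curvF},
\[
\ip{\HH X}X=\sum_j r_j^2\big(12|X_j|^2+6\Re X_j^2\big)-3|X|^2.
\]
Let $e_1,e_2$ diagonalise the form $\sum r_j^2y_j^2$ on the real plane $r^\perp\subset\R^3$, with eigenvalues $\kappa_1,\kappa_2$. Then $k_j=12\kappa_j-3$ and $l_j=6\kappa_j$. Suppose all $r_j$ are positive, so that $l_1l_2\ne0$. If $\kappa_1=\kappa_2$, evaluating on $(r_2,-r_1,0)$ and its permutations gives $r_j^{-2}+r_k^{-2}=2/\kappa_1$ for $j\neq k$, and the $r_j$ are equal. Likewise, $\beta(y)=6\sum r_j^3y_j$ vanishes on $r^\perp$ only if the $r_j$ are equal.
\end{proof}

We extend such a basis along an integral curve of $\xi$ by requiring $\nc_\xi e_j=-\alpha Je_j$, and denote derivatives of components along the curve by a prime. By \eqref{eq:first}, the frame $N,e_1,e_2$ is a parallel frame multiplied by a common phase. So $k_j$, $l_j$ and $H(N)$ are constant along the curve. Define the unit complex number $\zeta$ by $T(e_1,e_2)=\zeta N$. It is the conjugate of $\det(N,e_1,e_2)$, and so
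\begin{equation}\label{eq:zeta}
\zeta'=3i\alpha\zeta,\qquad \psi(x_1,x_2)=i\zeta(\bar x_2,-\bar x_1),\qquad \chi(x_1,x_2)=-\zeta(\bar x_2,-\bar x_1).
\end{equation}

\begin{lemma}\label{lem:codazzi}
On a Hopf hypersurface, $\dd\alpha=\alpha'\eta+\beta$. In the above frame,
\begin{gather}
B'=\tfrac\alpha2[J,B]+[\psi,B]-J\RR^-,\label{eq:flow}\\
BJB-\tfrac\alpha2\{J,B\}-\tfrac12\{\psi,B\}+\alpha\psi=J\RR^+,\label{eq:quad}\\
\alpha'\big(\{J,B\}-2\psi\big)+[\HH,B]+\tfrac12\{\HH,\chi\}-H(N)\chi=0.\label{eq:lin}
\end{gather}
\end{lemma}

\begin{proof}
Let $X\in\D$. For the induced connection, $\nabla_X\xi=(\psi-JB)X$ and $\nabla_\xi\xi=0$. Also $R(\xi,X)N=JW(X,\xi)\xi$. The Codazzi equation $(\nabla_\xi A)X=(\nabla_XA)\xi-R(\xi,X)N$ thus has $\xi$-component $X(\alpha)=\beta(X)$. As $\beta(\xi)=0$, this is the first claim. The $\D$-component is
\[
\nabla_\xi B=(\alpha-B)(\psi-JB)-J\RR.
\]
Since $\nabla_\xi e_j=-(\alpha J+\frac12\psi)e_j$, and likewise for $Je_j$, we have $B'=\nabla_\xi B+[\alpha J+\frac12\psi,B]$. The symmetric and skew-symmetric parts of this equation are \eqref{eq:flow} and \eqref{eq:quad}.

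For $X,Y\in\D$, the equation $\dd^2\alpha=0$ gives $\alpha'\dd\eta(X,Y)+\dd\beta(X,Y)=0$. Because $H$ is parallel, $(\nc_X\beta)(Y)=-\ip{\HH SX}Y$. Moreover, $\beta(T(X,Y))=H(N)\ip{\chi X}Y$. Hence
\[
\dd\beta(X,Y)=-\ip{\HH SX}Y+\ip{\HH SY}X+H(N)\ip{\chi X}Y,
\]
and \eqref{eq:lin} follows from \eqref{eq:first}.
\end{proof}

We introduce real functions $h_1,h_2$ and complex functions $b,f,s_1,s_2$ by
\[
B\begin{pmatrix}x_1\\x_2\end{pmatrix}=\begin{pmatrix}h_1&b\\ \bar b&h_2\end{pmatrix}\begin{pmatrix}x_1\\x_2\end{pmatrix}+\begin{pmatrix}s_1&f\\ f&s_2\end{pmatrix}\begin{pmatrix}\bar x_1\\ \bar x_2\end{pmatrix},
\]
and put $m=\frac12(h_1+h_2)$, $q=\frac12(h_1-h_2)$ and $c_0=H(N)-\frac12(k_1+k_2)$. By \eqref{eq:HR} and \eqref{eq:zeta}, equation \eqref{eq:quad} reads
\begin{subequations}\label{eq:Q}
\begin{align}
h_1^2-\alpha h_1+|b|^2-|s_1|^2-|f|^2-\Re(\bar\zeta f)&=\tfrac14k_1,\label{eq:Q1}\\
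h_2^2-\alpha h_2+|b|^2-|s_2|^2-|f|^2+\Re(\bar\zeta f)&=\tfrac14k_2,\label{eq:Q2}\\
s_1(\bar f-\tfrac12\bar\zeta)+\bar s_2(f+\tfrac12\zeta)&=(2m-\alpha)b,\label{eq:Q3}\\
2qf+bs_2-\bar bs_1&=(m-\alpha)\zeta.\label{eq:Q4}
\end{align}
\end{subequations}
The $(1,2)$-entries of the antilinear and linear parts of \eqref{eq:lin} are
\begin{subequations}\label{eq:L}
\begin{align}
\delta f+l_1\bar b-l_2b+(c_0-2i\alpha')\zeta&=0,\label{eq:L1}\\
(\delta+2i\alpha')b+l_1(\bar f-\tfrac12\bar\zeta)-l_2(f+\tfrac12\zeta)&=0.\label{eq:L2}
\end{align}
\end{subequations}
Finally, \eqref{eq:flow} contains the equations
\begin{equation}\label{eq:F}
m'=0,\qquad q'=2\Im(\bar\zeta f),\qquad f'=i\alpha f-2i\zeta q,\qquad b'=i(\zeta\bar s_2+\bar\zeta s_1).
\end{equation}

\section{Intermezzo: Legendre surfaces in $\sph5$}\label{sec:legendre}

An immersion $v:\Sigma\to\sph5\subset\C^3$ of a surface is \emph{Legendre} if $\bar v\cdot\dd v=0$. Its tangent planes are Lagrangian planes in the Hermitian complement of $v$. Locally, these surfaces are the horizontal lifts of the Lagrangian surfaces of $\C P^2$, see \cite{Re}. For example, every Legendre curve $(\gamma_1,\gamma_2)$ in $\sph3$ with $\gamma_1\ne0$ gives the Legendre surface $(\gamma_1(s)\cos t,\gamma_1(s)\sin t,\gamma_2(s))$, see \cite{CLU}. We call $\Sigma$ \emph{special Legendre} if $\det(v,\dd v(X),\dd v(Y))$ is real for all $X,Y$.

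Let $v_0=(1,1,1)/\sqrt3$. The map $\SU(3)\to\sph5:u\mapsto v=uv_0$ is a principal $\SU(2)$-bundle. Summing the entries of \eqref{eq:MC}, we obtain
\begin{equation}\label{eq:contact}
\bar v\cdot\dd v=\tfrac{2i}3\Im(\omega_1+\omega_2+\omega_3).
\end{equation}
Each flag $uT^2$ determines the Clifford torus $uT^2v_0$. This torus is Legendre, and its tangent plane at $uv_0$ is $u\mathfrak tv_0$.

\begin{lemma}\label{lem:transversal}
Let $\Pi$ be a Lagrangian plane in the Hermitian complement of $v\in\sph5$. Among all $u$ with $uv_0=v$, those with $u\mathfrak tv_0\cap\Pi=0$ form an open, dense and proper subset.
\end{lemma}

\begin{proof}
Fix one such $u$. By the normal form for a pair of Lagrangian planes, $\Pi$ has an orthonormal basis $n_1,n_2$ such that $u\mathfrak tv_0$ is spanned by $e^{ia_1}n_1$ and $e^{ia_2}n_2$. The stabiliser $\SU(2)$ of $v$ contains elements that replace $(a_1,a_2)$ by $(a_1+t,a_2-t)$ for any $t$. So transversality holds for some $u$ and fails for others. It is the non-vanishing of an analytic function on $\SU(2)$, and the claim follows.
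\end{proof}

\section{Examples of Hopf hypersurfaces}\label{sec:examples}

\subsection{Examples in $\SxS$}
Let $\Sigma$ be any surface in $\sph3$, and take $M=\pi_j^{-1}(\Sigma)$. The normal $N$ lies in the parallel distribution $J\V_j$, and so does $\nc_XN$. Since $\xi\in\V_j$, equation \eqref{eq:hopf} gives $A\xi=0$. Thus $M$ is Hopf. The homogeneous members of this family, over spheres and Clifford tori, appear in \cite{HYZ,HY,YH}.

\subsection{Examples in $\Fl$}
Let $v:\Sigma\to\sph5$ be a Legendre surface, and consider the five-manifold
\[
\widehat\Sigma=\{(x,u)\in\Sigma\times\SU(3)\mid uv_0=v(x)\}.
\]
The map $\widehat\Sigma\to\Fl:(x,u)\mapsto uT^2$ is an immersion exactly where $u\mathfrak tv_0\cap\dd v(T_x\Sigma)=0$. By \cref{lem:transversal}, this happens on an open dense subset. We denote the resulting hypersurface by $M_\Sigma$.

By \eqref{eq:contact}, the form $\Im(\omega_1+\omega_2+\omega_3)$ vanishes on $\widehat\Sigma$. In the frame $u$, the unit normal of $M_\Sigma$ is therefore $N=iv_0$. Then $\ip{\nc N}{\xi}=\frac13(\sigma_1+\sigma_2+\sigma_3)=0$, so that $A\xi=0$ by \eqref{eq:hopf}. Thus $M_\Sigma$ is Hopf.

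\section{Hopf hypersurfaces of Type 0}\label{sec:type0}

\begin{proposition}\label{prop:type0}
A Hopf hypersurface of $\SxS$ or $\Fl$ has no points of Type 0.
\end{proposition}

The points of Type 0 form an open set, on which $\delta l_1l_2\ne0$ and $\dd\alpha|_\D=\beta|_\D\neq0$. So $\alpha$ cannot vanish identically there, and the proposition is a consequence of the following lemma.

\begin{lemma}\label{lem:key}
If $\delta l_1l_2\neq0$ along an integral curve of $\xi$, then $\alpha$ vanishes identically on that curve.
\end{lemma}

\begin{proof}
Equation \eqref{eq:Q4} expresses $\alpha$ as a polynomial in $B$, $\zeta$ and $\bar\zeta$. Then \eqref{eq:zeta} and \eqref{eq:flow} form an autonomous polynomial system, so all our functions are real analytic in the curve parameter $t$. Suppose that $\alpha\not\equiv0$, so that $\zeta$ is not constant.

\emph{Step 1: a reduced system.} Put $z=\bar\zeta f$. From \eqref{eq:zeta} and \eqref{eq:F},
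\begin{equation}\label{eq:rot}
z'=-2i\alpha z-2iq,\qquad q'=2\Im z.
\end{equation}
Hence $(|z|^2)'=-4q\Im z$, and $q^2+|z|^2$ is constant. By \eqref{eq:F} and \eqref{eq:Q4}, also
\[
(|b|^2)'=2\Im\big(\bar\zeta(bs_2-\bar bs_1)\big)=-4q\Im z.
\]
So $|b|^2-|z|^2$ is a constant $c$. With $P=2i\alpha'$, the equations \eqref{eq:L}, their conjugates and this first integral become
\begin{subequations}\label{eq:red}
\begin{align}
\delta z+c_0-P&=\zeta^{-1}(l_2b-l_1\bar b),\label{eq:r1}\\
\delta\bar z+c_0+P&=\zeta(l_2\bar b-l_1b),\label{eq:r2}\\
(\delta+P)b&=l_2\zeta(z+\tfrac12)-l_1\zeta^{-1}(\bar z-\tfrac12),\label{eq:r3}\\
(\delta-P)\bar b&=l_2\zeta^{-1}(\bar z+\tfrac12)-l_1\zeta(z-\tfrac12),\label{eq:r4}\\
b\bar b&=z\bar z+c.\label{eq:r5}
\end{align}
\end{subequations}
Let $\varphi=\Re z$, and let $\partial=\zeta\,\dd/\dd\zeta=(3i\alpha)^{-1}\dd/\dd t$. The real part of the first equation of \eqref{eq:rot} is $\varphi'=2\alpha\Im z$, which means that
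\begin{equation}\label{eq:diff}
z=\varphi-\tfrac32\partial\varphi,\qquad \bar z=\varphi+\tfrac32\partial\varphi.
\end{equation}

\emph{Step 2: expansion at $\zeta=\infty$.} From now on, $z,\bar z,b,\bar b,P$ are regarded as five separate functions. We claim that \eqref{eq:red} and \eqref{eq:diff} have a solution in formal series $\sum a_r\zeta^r$, with complex coefficients and with finitely many real exponents above any given bound.

Suppose first that $\alpha'$ is not constant. Regard \eqref{eq:L} as a real linear system for $(f,b)$, with $\alpha'$ and $\zeta$ as independent parameters. Its determinant is a polynomial in $\alpha'$ alone. For large $\alpha'$, equation \eqref{eq:L2} gives $b=O((1+|f|)/\alpha')$. As $\delta\ne0$, the system is then uniquely solvable, with
\[
f=2i\alpha'\zeta/\delta+O(1),\qquad b=O(1).
\]
So the determinant is a non-zero polynomial, and $f,\bar f,b,\bar b$ are rational functions of $(\alpha',\zeta)$. Moreover, the rational function $b\bar b-f\bar f-c$ is not identically zero, since it is unbounded as $\alpha'\to\infty$. It does vanish along the curve. Hence $\alpha'$, and with it all five functions, is algebraic over $\C(\zeta)$. Embed the field they generate into the Puiseux series in $\zeta^{-1}$. This embedding commutes with $\partial$, because a derivation extends uniquely to an algebraic extension. This proves the claim in the first case.

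Suppose next that $\alpha'$ is constant. Then $\zeta$ and the solution $B$ of the linear equation \eqref{eq:flow} extend to all $t\in\R$, and \eqref{eq:Q} persists by analyticity. As $m$, $q^2+|z|^2$ and $|b|^2-|z|^2$ are constant, $h_1,h_2,b,f$ are bounded. Now \eqref{eq:Q1} and \eqref{eq:Q2} give $|s_j|^2\le C(1+|\alpha|)$, while \eqref{eq:Q4} gives $|\alpha|\le C(1+|s_1|+|s_2|)$. So $\alpha$ is bounded, and is therefore a non-zero constant. Then \eqref{eq:rot} is a linear system for $(\Re z,\Im z,q)$ with a constant skew-symmetric matrix. Since $\zeta$ is a constant multiple of $e^{3i\alpha t}$, both $z$ and $\bar z$ are finite sums of real powers of $\zeta$. By \eqref{eq:r3} and \eqref{eq:r4} with $P=0$, so are $b$ and $\bar b$. This proves the claim.

\emph{Step 3: comparison of degrees.} Let $\deg$ denote the largest exponent of a series, let $O(\zeta^r)$ stand for a series of degree at most $r$, and write $\sim$ for equality of leading terms. Put $n=\max(0,\deg z,\deg\bar z)$. The sum of \eqref{eq:r1} and \eqref{eq:r2} is
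\[
(l_2\zeta-l_1\zeta^{-1})\bar b-(l_1\zeta-l_2\zeta^{-1})b=O(\zeta^n).
\]
Recall that $l_1l_2\ne0$. If one of $b,\bar b$ had degree greater than $n$, then both would, contradicting \eqref{eq:r5}. So $b$ and $\bar b$ are $O(\zeta^n)$, and \eqref{eq:r1} gives
\begin{equation}\label{eq:P}
P=\delta z+c_0+O(\zeta^{n-1}).
\end{equation}
Add $l_1$ times \eqref{eq:r3} to $l_2$ times \eqref{eq:r4}, and use \eqref{eq:r2}, to find
\begin{equation}\label{eq:star}
\delta(l_1b+l_2\bar b)-\zeta^{-1}P(\delta\bar z+c_0+P)=l_1l_2\zeta+O(\zeta^{n-1}).
\end{equation}
If $n<1$, the right-hand side has degree $1$, and the left-hand side has degree at most $\max(n,2n-1)<1$. Hence $n\ge1$.

By \eqref{eq:diff}, $\varphi$ has degree $n$. As $1\pm\frac32n\neq0$, both $z$ and $\bar z$ have degree exactly $n$. Then $P\sim\delta z$ by \eqref{eq:P}, and \eqref{eq:r3} and \eqref{eq:r4} yield
\[
b\sim l_2\zeta/\delta,\qquad \bar b\sim l_1\zeta/\delta.
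\]
Now \eqref{eq:r5} forces $n=1$. Writing $z\sim a\zeta$ and $\bar z\sim\tilde a\zeta$, with $a\tilde a\neq0$, it also gives $l_1l_2=\delta^2a\tilde a$. On the other hand, the coefficient of $\zeta$ in \eqref{eq:star} gives $l_1l_2=\delta^2a(\tilde a+a)$. Hence $\delta^2a^2=0$, which is a contradiction.
\end{proof}

\section{Hopf hypersurfaces of Type 1}\label{sec:type1}

\begin{proposition}\label{prop:type1}
Every point of a Hopf hypersurface of $\SxS$ or $\Fl$ is of Type 2.
\end{proposition}

\begin{proof}
By \cref{prop:type0}, the continuous function $\gamma$, respectively $r_1r_2r_3$, takes only two values. So the points of Type 1 form an open set. Suppose it is not empty.

In $\SxS$, we then have $N\cdot N=0$, and differentiation shows that $\nc N$ is orthogonal to $\C\bar N$. Here $l_1=l_2=0$, and we order the frame so that $e_2=\bar N$ and $e_1$ is real. In $\Fl$, one of the $r_j$ vanishes on a smaller open set. We take $e_2$ in the corresponding parallel line, which the proof of \cref{prop:types} allows.

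In both cases the $e_2$-component of $SX$ vanishes. This component is
\[
\bar bx_1+h_2x_2+(f+\tfrac12\zeta)\bar x_1+s_2\bar x_2,
\]
so $b=h_2=s_2=0$ and $f=-\frac12\zeta$. Then \eqref{eq:Q3}, \eqref{eq:Q4}, \eqref{eq:Q1} and \eqref{eq:L2} give, in this order,
\[
s_1=0,\qquad h_1=\alpha,\qquad k_1=1,\qquad l_1=0.
\]
In $\Fl$, this contradicts $k_1=2l_1-3$.

In $\SxS$, let $\nu_0=i\eta,\nu_1,\nu_2$ be the complex coframe dual to $N,e_1,e_2$, and put $\kappa=\alpha\nu_1-\zeta\bar\nu_2$. Here $\zeta=\pm i$ is locally constant. We have just found that $SX=\kappa(X)e_1$. As conjugation is parallel, we obtain, modulo $\eta$,
\[
\nc N\equiv-\kappa e_1,\qquad \nc e_2\equiv-\bar\kappa e_1,\qquad \nc e_1\equiv\bar\kappa N+\kappa e_2.
\]
The torsion contributes only multiples of $\eta$ to $\dd\nu_1$ and $\dd\nu_2$. Hence
\[
\dd\nu_1\equiv\bar\kappa\wedge\nu_2=\alpha\,\bar\nu_1\wedge\nu_2,\qquad
\dd\nu_2\equiv-\kappa\wedge\nu_1=\zeta\,\bar\nu_2\wedge\nu_1.
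\]
Since $\gamma=0$, we have $\beta|_\D=0$, so that $\dd\alpha\equiv0$. Therefore $\dd\kappa\equiv(\alpha^2+1)\bar\nu_1\wedge\nu_2$.

For $X,Y\in\D$, the $e_1$-component of $R^c(X,Y)N$ is $-\dd\kappa(X,Y)$. However, \eqref{eq:curvS3} gives $R^c(X,Y)N=(Y\cdot N)\bar X-(X\cdot N)\bar Y$, whose $e_1$-component is $(\bar\nu_1\wedge\nu_2)(X,Y)$. We conclude that $\alpha^2+2=0$, which is impossible.
\end{proof}

\section{Classification of Hopf hypersurfaces}

It remains to integrate the hypersurfaces of Type 2. The first step is common to both spaces.

\begin{lemma}\label{lem:type2}
On a Hopf hypersurface of $\SxS$ or $\Fl$, we have $\alpha=0$, and $S$ takes values in a Lagrangian plane $E\subset\D$ with $\chi E=JE$. Moreover, the following holds locally.
\begin{itemize}
\item In $\SxS$, there is an index $j$ with $N\in J\V_j$ and $E\subset J\V_j$.
\item In $\Fl$, there is a lift $u:M\to\SU(3)$ in which $\pm N=iv_0$ and $E=v_0^\perp\cap\R^3$.
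\end{itemize}
\end{lemma}

\begin{proof}
By \cref{prop:type1}, $M$ is of Type 2. In $\SxS$, the equality $|N\cdot N|=1$ means that locally $N=e^{i\theta}n$, with $n$ real. The derivative $\nc n$ is real and orthogonal to $n$. We put $E=e^{i\theta}(n^\perp\cap\R^3)$.

In $\Fl$, we use the isotropy to choose a local lift in which $N=e^{i\theta}v_0$. Then $\nc N$ has components $ie^{i\theta}(\dd\theta+\sigma_j)/\sqrt3$, with $\sum\sigma_j=0$. We put $E=ie^{i\theta}(v_0^\perp\cap\R^3)$.

In both cases, $\nc N-\dd\theta\,JN$ takes values in $E$. So $S$ takes values in $E$, and $\dd\theta=-\alpha\eta$ by \eqref{eq:hopf}. Taking the exterior derivative gives $\alpha\,\dd\eta=0$ on $\D$. Hence $\alpha=0$ and $\theta$ is locally constant.

For an orthonormal basis $X,Y$ of $JE$, we find
\[
0=\ip{SX}Y-\ip{SY}X=\ip{\chi X}Y=\Re\det(X,Y,N)=\pm\cos3\theta.
\]
Thus $\chi$ interchanges $E$ and $JE$, and $e^{i\theta}=\pm i\epsilon^j$ for some $j$. In $\Fl$, the factor $\epsilon^j$ can be removed by the isotropy.
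\end{proof}

\begin{theorem}\label{thm:S3}
A connected hypersurface of the nearly K\"ahler $\SxS$ is Hopf if and only if, for some $j\in\{1,2,3\}$, it is locally an open part of $\pi_j^{-1}(\Sigma)$, with $\Sigma$ a surface in $\sph3$.
\end{theorem}

\begin{proof}
These hypersurfaces are Hopf by \cref{sec:examples}. Conversely, let $M$ be Hopf. By \cref{lem:type2} and connectedness, $N\in J\V_j$ for one fixed $j$. So $\V_j\subset TM$, and $\pi_j|_M$ has constant rank $2$. Its local image is the surface $\Sigma$.
\end{proof}

\begin{theorem}\label{thm:flag}
A hypersurface of the nearly K\"ahler $\Fl$ is Hopf if and only if it is locally an open part of $M_\Sigma$, with $\Sigma$ a Legendre surface in $\sph5$.
\end{theorem}

\begin{proof}
Again, one direction was shown in \cref{sec:examples}. Let $M$ be Hopf, take the lift $u$ of \cref{lem:type2}, and put $v=uv_0:M\to\sph5$. Since $iv_0$ is normal to $M$, the form $\Im(\omega_1+\omega_2+\omega_3)$ vanishes on $M$. By \eqref{eq:contact}, $v$ is then tangent to the contact distribution, so it has rank at most $2$. On the other hand, $u$ is an immersion of a five-manifold, and the fibres of $\SU(3)\to\sph5$ are three-dimensional. So the rank is exactly $2$. The local image of $v$ is thus a Legendre surface $\Sigma$, and $u$ maps $M$ locally onto an open part of $\widehat\Sigma$.
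\end{proof}

\begin{corollary}\label{cor:curv}
At each point of a Hopf hypersurface of $\SxS$ or $\Fl$, the principal curvatures are
\[
\alpha=0,\qquad \tfrac12\Big(\mu_1\pm\sqrt{\mu_1^2+1}\Big),\qquad \tfrac12\Big(\mu_2\pm\sqrt{\mu_2^2+1}\Big)
\]
for some $\mu_1,\mu_2\in\R$. In particular, exactly three or five of them are distinct. In $\SxS$, the $\mu_i$ are the principal curvatures of $\Sigma$, so the hypersurface is minimal if and only if $\Sigma$ is minimal. In $\Fl$, it is minimal if and only if $\Sigma$ is special Legendre.
\end{corollary}

\begin{proof}
Let $X_1,X_2$ be an orthonormal basis of $E$ that diagonalises $\ip{B\,\cdot}{\cdot}$ on $E$, with eigenvalues $\mu_1,\mu_2$. As $S$ takes values in $E$, we have $\ip{BX}Y=-\frac12\ip{\chi X}Y$ for all $X\in\D$ and $Y\in\chi E$. Hence
\[
BX_i=\mu_iX_i-\tfrac12\chi X_i,\qquad B\chi X_i=-\tfrac12X_i,
\]
which gives the principal curvatures. Both $\mu\pm\sqrt{\mu^2+1}$ are strictly increasing in $\mu$, one being positive and the other negative. So there are three distinct values if $\mu_1=\mu_2$, and five otherwise. The trace of $A$ is $\mu_1+\mu_2$.

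In $\SxS$, the plane $E$ is the horizontal lift of $T\Sigma$, and the claim follows because $\pi_j$ is a Riemannian submersion. In $\Fl$, take $N=iv_0$ and write $\rho=(\rho_1,\rho_2,\rho_3)$. Then $\mu_iX_i=SX_i=\rho(X_i)\times v_0$, so that $\rho(X_i)=\mu_i\,v_0\times X_i$. From \eqref{eq:MC}, we get
\[
u^{-1}\dd v(X_i)=v_0\times X_i+\tfrac{i}{\sqrt3}\rho(X_i)=\big(1+\tfrac{i}{\sqrt3}\mu_i\big)\,v_0\times X_i.
\]
The imaginary part of $\det(v,\dd v(X_1),\dd v(X_2))$ is therefore $\pm(\mu_1+\mu_2)/\sqrt3$.
\end{proof}

\begin{corollary}\label{cor:complete}
The complete connected Hopf hypersurfaces of $\SxS$ are the pull-backs under the $\pi_j$ of the complete connected immersed surfaces of $\sph3$. The nearly K\"ahler $\Fl$ has no complete Hopf hypersurface.
\end{corollary}

\begin{proof}
The fibres of $\pi_j$ are the orbits of the $j$-th factor of $\Sp(1)^3$, which acts freely. If $M$ is as in \cref{thm:S3} and complete, the Killing fields of this factor are tangent to $M$ and bounded. They integrate to a free action of $\Sp(1)$ on $M$, and $M$ is the pull-back of the immersed surface $\Sigma=M/\Sp(1)$. As the fibres are compact, such a pull-back is complete if and only if $\Sigma$ is.

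Suppose that $M$ is a complete Hopf hypersurface of $\Fl$. We may assume it is simply connected. For a fixed normal, the lift of \cref{lem:type2} is unique up to the centre of $\SU(3)$, so $u$ is globally defined. By the proof of \cref{thm:flag}, the left-invariant vector fields of the stabiliser $\SU(2)$ of $v_0$ are tangent to $u$. They have constant length on $M$, so they are complete and define a right action of $\SU(2)$ on $M$ for which $u$ is equivariant.

This action preserves $v=uv_0$. Hence $\Pi=\dd v(TM)$ is the same Lagrangian plane along an orbit, while $u$ runs through a whole fibre of $\SU(3)\to\sph5$. By \cref{lem:transversal}, $u\mathfrak tv_0\cap\Pi\ne0$ at some point of the orbit. The space $\dd u(TM)$ is the full preimage of $\Pi$, so at that point it meets $u\mathfrak t$ non-trivially. This contradicts the fact that $M$ is immersed in $\Fl$.
\end{proof}

\end{document}
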